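\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Moving Frobenius split divisors, with an application to abundance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\Fb{\overline{\mathbf{F}}}
\def\qed{\ QED}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\def\perf{\mathrm{perf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

A fiber of a morphism onto a curve is a divisor with trivial normal bundle. Conversely, one would like to recover such a morphism from a single divisor with torsion normal bundle. For Calabi-Yau divisors, this is the geometric problem behind the abundance conjecture in numerical dimension one: given one pluricanonical divisor, find a second.

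We solve this problem in characteristic $p$, for all $p$ and in all dimensions, for Frobenius split divisors with virtually nilpotent fundamental group. Let $S$ be a connected reduced Cartier divisor with these two properties in a normal projective variety $X$. We show that if the normal bundle of $S$ is torsion, then $S$ is the support of a fiber of a morphism from $X$ onto a curve (Corollary \ref{reduced}). This covers every \'etale quotient of an ordinary abelian variety, and every smooth Frobenius split variety with numerically trivial canonical class that lifts to characteristic zero. Theorem \ref{main} allows reducible divisors with arbitrary multiplicities, even multiplicities divisible by $p$. As a consequence, abundance holds in numerical dimension one, for varieties of any dimension, when a pluricanonical divisor has a connected component of this kind (Theorem \ref{abundance}).

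In characteristic zero, the problem was solved for 3-folds by Miyaoka and Kawamata \cite{Miyaoka, Kawamata} and taken up in higher dimensions by Liu and Xu \cite{LX}. A proof of the whole abundance conjecture has now been announced \cite{OAzero}. Much less is known in characteristic $p$. Sakai and Ma\c sek moved curves of genus one on surfaces over $\Fb_p$ \cite{Sakai, Masek}, and Totaro showed that their result fails in genus two \cite[Theorem 6.1]{Totaro}. Abundance for 3-folds of numerical dimension one was proved only recently, by Bernasconi, Witaszek and Xu for $p>42$ \cite{BWX} and by OpenAI for $p>3$ \cite{OAterminal, OAlog}; see also Du \cite{Du}. Those arguments depend on the divisor being a surface, through classification or through duality and Riemann-Roch. We know no earlier result of this kind in dimension at least 4 that allows the obstruction groups $H^1(S,O(-jS))$ to be nonzero and the normal bundle to have arbitrary finite order.

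The order of the normal bundle is the source of the difficulty. A divisor with trivial normal bundle always has a moving multiple in characteristic $p$, by a lemma of Mumford. A normal bundle of order prime to $p$ becomes trivial on a covering of the formal neighborhood, but that covering need not be algebraic, and so the lemma does not apply to it.

Our method is to encode all the obstructions in a holonomy action on a Laurent series field $k((t))$ (Theorem \ref{holonomy}). For a virtually nilpotent group, Wintenberger's theory of the field of norms shows that the completed perfection of $k((t))$ has either a nonconstant invariant element or an invariant untilt of characteristic zero. In the second case, the first two Witt coordinates of the untilt give a function whose polar part is invariant. That is exactly what is needed to apply Mumford's lemma to a multiple of the divisor.

We do not prove all of abundance in numerical dimension one. We assume that a pluricanonical divisor exists. The Frobenius splitting excludes, for example, supersingular abelian varieties. The condition on the fundamental group is expected to hold for Calabi-Yau varieties, but here it is a hypothesis.

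\section{Notation}

We work over an algebraically closed field $k$ of characteristic $p>0$. Throughout, $X$ is a normal projective variety of dimension $d\geq 2$. A divisor is {\it semi-ample }if some positive multiple is basepoint-free. A nef divisor $M$ has {\it numerical dimension one }if $M\cdot H^{d-1}>0$ and $M^2\cdot H^{d-2}=0$ for $H$ ample.

We write $\pi_1$ for the \'etale fundamental group. For a connected proper $k$-scheme, it is topologically finitely generated \cite[X.2.9]{SGA1}. A profinite group is {\it virtually nilpotent }if it has an open nilpotent subgroup.

A {\it splitting }of a sheaf of $k$-algebras $R$ is an additive map $\phi\colon R\to R$ with $\phi(1)=1$ and $\phi(a^pb)=a\phi(b)$. A scheme $Y$ is {\it Frobenius split }if $O_Y$ has a splitting. If $R'$ is \'etale over $R$, then $F_*R'=F_*R\otimes_R R'$, and so a splitting of $R$ extends to $R'$ by the rule $\phi(a^pb)=a\phi(b)$ for $a\in R'$ and $b\in R$.

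If $Y$ is proper and Frobenius split, then Frobenius is injective on $H^1(Y,O)$, hence bijective. By the Artin-Schreier sequence, $H^1(Y,O)=H^1(Y,\Z/p)\otimes k$. In particular, every class in $H^1(Y,O)$ dies on a finite \'etale covering. This way of killing cohomology goes back to Serre \cite{Serre}; see \cite[Theorem 2.1]{Totaro} for its use in moving divisors.

The following lemma was stated for surfaces by Mumford \cite[p.~336]{Mumford}. It was proved by Ma\c sek \cite{Masek}, and in any dimension by Totaro \cite[Lemma 4.1]{Totaro}. We recall the short proof, in the form given in \cite[Lemma 3.3]{Du}.

\begin{lemma}
\label{mumford}
Let $D$ be an effective Cartier divisor on $X$, possibly nonreduced. If $O(D)$ is trivial on the scheme $D$, then $D$ is semi-ample.
\end{lemma}

{\bf Proof. }Let $\sigma$ be a generating section of $O(D)/O_X$. Then $\sigma^{p^j}$ is a generating section of $O(p^jD)/O_X$. The boundaries of these sections lie in the finite-dimensional space $H^1(X,O)$. So some nontrivial linear combination of them, with highest term a multiple of $\sigma^{p^j}$, lifts to a section of $O(p^jD)$ on $X$. That section has no zeros on $D$. \qed

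\section{The normal cone of a divisor}
\label{cone}

In this section we set up a substitute for the normal bundle that takes account of multiplicities. Let $D=\sum m_iS_i$ be a nonzero effective Cartier divisor on $X$ with connected support $S$. Give $S$ its reduced structure, and assume that $O(D)|_S$ is torsion.

For $r\in\Q$, let $I_r$ be the sheaf of rational functions $h$ that are regular outside $S$ and satisfy $\ord_{S_i}(h)\geq rm_i$ for all $i$. Define $I_{r+}$ in the same way with strict inequalities, and put
$$A_r=I_r/I_{r+},\qquad A=\bigoplus_{r\in\Q}A_r.$$
Then $A_0=O_S$, and $A_j=O(-jD)|_S$ for integers $j$. If $m$ is the least common multiple of the $m_i$, then $A_r=0$ unless $r\in\frac1m\Z$. The algebra $A$ is reduced, because a function of order exactly $rm_i$ along $S_i$ has $j$th power of order exactly $jrm_i$.

Replacing $D$ by a multiple only rescales the grading. The next lemma fixes the scale; compare \cite[section 2]{BWX}.

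\begin{lemma}
\label{normalize}
After replacing $D$ by a positive rational multiple, which is again Cartier, we have $H^0(S,A)=k[\tau,\tau^{-1}]$ with $\tau$ of degree 1.
\end{lemma}

{\bf Proof. }The graded ring $H^0(S,A)$ is reduced, is equal to $k$ in degree zero, and contains a homogeneous unit of positive degree. Any nonzero homogeneous element has a power that is a nonzero constant times a power of this unit, and so it is a unit itself. Hence $H^0(S,A)=k[\tau,\tau^{-1}]$ for some $\tau$ of degree $\rho>0$.

Near a point of $S$, lift $\tau$ and $\tau^{-1}$ to $f\in I_{\rho}$ and $g\in I_{-\rho}$. Then $fg$ is a unit at that point, and so $\mathrm{div}(f)=\rho D$ there. Thus $\rho D$ is Cartier. \qed

From now on we normalize $D$ in this way, and define $m$ using the normalized divisor. Write $m=np^b$ with $n$ prime to $p$, and let
$$B=A[z]/(z^n-\tau),\qquad \deg z=1/n.$$
This algebra is \'etale over $A$, hence reduced, and $H^0(S,B)=k[z,z^{-1}]$. So $T=\Spec_S B_0$ is a connected reduced scheme, finite over $S$. We call $T$ the {\it tame covering }of $D$.

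For example, suppose that $D$ is a multiple of a reduced Cartier divisor $S$, with normal bundle $N$. Then $A=\bigoplus_{j\in\Z}N^{-j}$, the number $m$ is the order of $N$, and $T\to S$ is the cyclic \'etale covering of degree $n$ defined by $N^{p^b}$.

We say that $D$ has {\it split normal cone }if $A$ has a splitting $\phi$ with $\phi(A_r)\subset A_{r/p}$ for all $r$.

\begin{lemma}
\label{split}
Suppose that $S$ is Frobenius split. If $D$ is a multiple of a reduced Cartier divisor, or if $X$ is smooth along $S$, then $D$ has split normal cone.
\end{lemma}

{\bf Proof. }Let $\phi$ be a splitting of $O_S$. In the first case, let $f$ be a local generator of $N^{-1}$. For $a\in O_S$, send $af^j$ to $\phi(a)f^{j/p}$ if $p$ divides $j$, and to zero otherwise. This does not depend on $f$, and it is a graded splitting of $A$.

In the second case, $F_*O_X$ is locally free near $S$. So the composite $F_*O_X\to F_*O_S\to O_S$ lifts locally to a linear map $\Phi\colon F_*O_X\to O_X$. The map $\Phi$ preserves the ideal of $S$, and it extends to rational functions.

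Let $\pi$ be a uniformizer along $S_i$. Write a nonzero rational function as $h=\pi^{pj+l}u$, where $0\leq l<p$ and $u$ is a unit along $S_i$. Then $\Phi(h)=\pi^j\Phi(\pi^lu)$ has order at least $j$, and at least $j+1$ when $l>0$. Thus
$$\ord_{S_i}\Phi(h)\geq \frac1p\ord_{S_i}h,$$
and $\Phi$ induces maps $A_r\to A_{r/p}$. The difference of two lifts takes $O_X$ into the ideal of $S$, so it satisfies the same inequality strictly. Therefore the induced maps do not depend on the lift, and they glue to a splitting of $A$. \qed

\section{Holonomy along a Frobenius split divisor}

Here we describe all the groups $H^0(X,I_r/I_s)$ in terms of one group action. The model is the holonomy of a compact leaf of a foliation, together with Ueda's obstruction classes in complex geometry \cite{Ueda}. Formal coverings of degree prime to $p$, and Frobenius splittings, are also used in \cite{BWX}.

Let $\Aut k((t))$ be the group of continuous $k$-automorphisms, with the topology in which the subgroups acting trivially on $k[[t]]/(t^j)$ form a basis of neighborhoods of 1. In this section, all indices $r,s$ lie in $\frac1m\Z$.

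\begin{theorem}
\label{holonomy}
Suppose that $D$ has split normal cone. Let $E=k((t))$ and $E_r=t^{\lceil nr\rceil}k[[t]]$. There is an extension of profinite groups
$$1\to\pi_1(T)\to\Pi\to\mu_n(k)\to 1$$
and a continuous homomorphism $\Pi\to\Aut E$ such that
$$H^0(X,I_r/I_s)\cong (E_r/E_s)^{\Pi}$$
for all $r\leq s$, compatibly with change of $r$ and $s$. The subgroup $\pi_1(T)$ acts trivially on $(t)/(t^2)$.
\end{theorem}

The Frobenius splitting enters only through the following lemma. Part (2) is what allows $p$ to divide $m$.

\begin{lemma}
\label{kill}
Suppose that $D$ has split normal cone. Let $T'\to T$ be a connected finite \'etale Galois covering, and let $B'$ be the pullback of $B$ to $T'$.

(1) $H^0(T',B')=k[z,z^{-1}]$.

(2) $H^1(T',B'_r)=0$ for $r\notin\frac1n\Z$.

(3) For $r\in\frac1n\Z$, every class in $H^1(T',B'_r)$ dies on a finite \'etale covering of $T'$.
\end{lemma}

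{\bf Proof. }The algebra $B'$ is \'etale over $A$, so it is reduced and has a graded splitting $\phi$. In particular $T'$ is Frobenius split. Since $z$ is a unit, $B'_{j/n}=z^jO_{T'}$ for all integers $j$. This gives (3).

Put $q=p^b$, so that $j=nqr$ is an integer for every $r\in\frac1m\Z$. If $\sigma\in H^0(T',B'_r)$, then $\sigma^q$ is a constant multiple of $z^j$. Hence $(g\sigma-\sigma)^q=0$ for all $g\in\Gal(T'/T)$, and so $g\sigma=\sigma$. Thus $\sigma$ comes from $H^0(T,B)$, which proves (1).

For (2), consider the additive maps of sheaves
$$P\colon B'_r\to B'_{qr},\quad a\mapsto a^q,\qquad\qquad
Q\colon O_{T'}\to B'_{qr},\quad a\mapsto z^ja^q.$$
The composite $\phi^bP$ is the identity. The composite $\phi^bQ$ is multiplication by $\phi^b(z^j)\in H^0(T',B'_r)$, which is zero by (1). But $Q$ is bijective on $H^1$, because Frobenius is bijective on $H^1(T',O)$. So $\phi^b$ is zero on $H^1(T',B'_{qr})$, and hence the identity map of $H^1(T',B'_r)$ is zero. \qed

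\medskip
{\bf Proof of Theorem \ref{holonomy}. }Let $\mathfrak X$ be the formal completion of $X$ along $S$. We keep the notation $I_r$ for the completed sheaves. Choose local generators $f_\alpha$ of $I_1$ that lift $\tau$. Each ratio $f_\alpha/f_\beta$ has a unique $n$th root $g_{\alpha\beta}$ in $1+I_{0+}$, and by uniqueness these roots form a cocycle.

Adjoin elements $z_\alpha$ with $z_\alpha^n=f_\alpha$, and glue by $z_\alpha=g_{\alpha\beta}z_\beta$. This gives coherent sheaves on $\mathfrak X$,
$$J_r=\bigoplus_{j=0}^{n-1}I_{r-j/n}\,z_\alpha^j,$$
with $J_rJ_s\subset J_{r+s}$ and with associated graded algebra $B$. The algebra $J_0$ defines a formal scheme $\mathfrak Y$, finite over $\mathfrak X$, whose reduced subscheme is $T$. The group $\mu_n(k)$ acts by scaling $z_\alpha$, and the invariant part of $J_r/J_s$ is $I_r/I_s$.

Let $T_i\to T$ run through the coverings given by the open characteristic subgroups of $\pi_1(T)$. These are cofinal, since $\pi_1(T)$ is topologically finitely generated. Each extends uniquely to a finite \'etale covering $\mathfrak Y_i\to\mathfrak Y$, and every element of $\mu_n(k)$ lifts to $\mathfrak Y_i$. The lifts form an extension of $\mu_n(k)$ by $\Gal(T_i/T)$. Let $\Pi$ be the inverse limit of these finite groups. It acts with open stabilizers on
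$$M_{r,s}=\varinjlim_i H^0(\mathfrak Y_i,J_r/J_s).$$
By \'etale descent, $M_{r,s}^{\Pi}=H^0(X,I_r/I_s)$.

By Lemma \ref{kill}, we have $\varinjlim_i H^1(T_i,B_r)=0$ for every $r$. By induction on $s-r$, the same holds with $J_r/J_s$ in place of $B_r$. So the sequences
$$0\to M_{s,s'}\to M_{r,s'}\to M_{r,s}\to 0$$
are exact for $r\leq s\leq s'$. Put $E_r=\varprojlim_s M_{r,s}$ and $E=\bigcup_r E_r$. Then $E_r/E_s=M_{r,s}$, and $E$ is a complete filtered $k$-algebra.

The associated graded algebra of $E$ is $k[z,z^{-1}]$, by Lemma \ref{kill}(1). Any lift $t\in E_{1/n}$ of $z$ therefore identifies $E$ with $k((t))$, with the stated filtration. The group $\Pi$ acts continuously on $E$, and $\pi_1(T)$ fixes $z$. \qed

\section{Invariant polar parts}

This section proves the result on power series that drives the paper.

\begin{theorem}
\label{polar}
Let $\Gamma\subset\Aut k((t))$ be a compact subgroup that is topologically finitely generated and virtually nilpotent. Then there is an element $y\in k((t))$, not in $k[[t]]$, such that $\gamma y-y\in k[[t]]$ for all $\gamma\in\Gamma$.
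\end{theorem}

If $\Gamma$ acts trivially on $(t)/(t^2)$, we can take $y=1/t$. In general, averaging $1/t$ over the cosets of the subgroup that acts trivially destroys the pole, and so another construction is needed.

Let $\Omega$ be the completed algebraic closure of $E=k((t))$, with valuation $v$ and valuation ring $O_\Omega$. By a {\it local subfield }we mean a subfield $K=k((x))$ of $\Omega$, with $v(x)>0$, whose algebraic closure is dense in $\Omega$. Write $K^{\perf}$ for the completion of its perfect closure. The absolute Galois group $G_K$ is the group of isometric automorphisms of $\Omega$ that fix $K$ pointwise. Its fixed field is $K^{\perf}$, by Ax \cite{Ax}.

We use two theorems about such fields. As usual, $C^\flat$ denotes the tilt of a perfectoid field $C$, and $a\mapsto a^\sharp$ is the multiplicative map $C^\flat\to C$.

\begin{theorem}[Kedlaya \cite{Kedlaya}]
\label{kedlaya}
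Every continuous $k$-automorphism of $k((x))^{\perf}$ is the composite of an element of $\Aut k((x))$ and a power of the substitution $x\mapsto x^p$. In particular, every isometric $k$-automorphism preserves $k((x))$.
\end{theorem}

\begin{theorem}[Wintenberger]
\label{norms}
Let $K=k((x))$, and let $H\subset\Aut K$ be a closed subgroup isomorphic to $\Z_p$. There is a complete discretely valued field $K'$ with residue field $k$, of characteristic 0 or $p$, and a totally ramified $\Z_p$-extension $L/K'$, with an isomorphism $K^{\perf}\cong\widehat L^\flat$ that takes $H$ to $\Gal(L/K')$.
\end{theorem}

Indeed, the main theorem of \cite{W04}, valid for any perfect residue field, identifies $(K,H)$ with the field of norms of such an extension. The completed perfection of the field of norms is $\widehat L^\flat$ \cite[Corollaire 4.3.4]{W83}. These identifications respect Teichm\"uller representatives.

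Now let $K$ be a local subfield, and let $C$ be the completed algebraic closure of $K'$. By the tilting equivalence, the isomorphism of Theorem \ref{norms} extends to $\Omega\cong C^\flat$ and takes $G_K$ to $G_L$. So it takes the group of all isometric automorphisms of $\Omega$ that extend elements of $H$ to $G_{K'}$.

By an {\it untilt }we mean an ideal in the ring of Witt vectors $W(O_\Omega)$ generated by an element
$$\xi=(a_0,a_1,\ldots),\qquad 0<v(a_0)<\infty,\quad v(a_1)=0.$$
The number $v(a_0)$ depends only on the ideal, and Frobenius multiplies it by $p$. When $\Omega=C^\flat$ with $C$ of characteristic zero, the kernel of Fontaine's map $\theta\colon W(O_\Omega)\to O_C$ is an untilt. The next lemma is due to Fargues and Fontaine \cite[section 10.1]{FF}.

\begin{lemma}
\label{unique}
Let $K'$ be a complete discretely valued field of characteristic zero with residue field $k$ and completed algebraic closure $C$. Let $\Omega=C^\flat$. Then the untilts stable under $G_{K'}$ are exactly the Frobenius translates of $\ker\theta$.
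\end{lemma}

{\bf Proof. }These translates are clearly stable. Every untilt is generated by $([\epsilon]-1)/([\epsilon^{1/p}]-1)$ for some $\epsilon\neq1$ with $v(\epsilon-1)>0$. Moreover, $\epsilon$ is unique up to $\epsilon\mapsto\epsilon^a$ with $a\in\Z_p^*$ \cite[section 2.3]{FF}. For a stable untilt we therefore have $g\epsilon=\epsilon^{\psi(g)}$ for a continuous character $\psi\colon G_{K'}\to\Z_p^*$. So $G_{K'}$ acts on $\log\epsilon^\sharp\in C$ through $\psi$.

Suppose that $\log\epsilon^\sharp\neq 0$. Then $\psi$ has finite image on inertia, by Tate \cite[section 3.3]{Tate}, and the inertia group is all of $G_{K'}$. So all the elements $(\epsilon^{1/p^j})^\sharp$ lie in one finite extension of $K'$. In that discretely valued field, the only 1-unit that is a $p^j$th power for all $j$ is 1. Thus $\epsilon^\sharp=1$, a contradiction.

Hence $\epsilon^\sharp$ is a root of unity of $p$-power order. After a Frobenius translation, $\epsilon^\sharp=1$ and $(\epsilon^{1/p})^\sharp\neq1$. The untilt is then $\ker\theta$. \qed

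\medskip
The induction in the following proof is a variant of the way Wintenberger and Laubie realize $p$-adic Lie groups of automorphisms by fields of norms; see \cite{Keating, Laubie}. We give it in full, since we need an infinite residue field and arbitrary finite extensions of groups.

\medskip
{\bf Proof of Theorem \ref{polar}. }The elements of $\Gamma$ acting trivially on $(t)/(t^2)$ form an open pro-$p$ subgroup. So $\Gamma$ has an open normal subgroup that is a finitely generated nilpotent pro-$p$ group. Hence there is a chain of closed subgroups
$$1=\Gamma_0\subset\Gamma_1\subset\cdots\subset\Gamma_l=\Gamma,$$
each normal in the next, with each quotient finite or isomorphic to $\Z_p$. Let $\widetilde\Gamma_j$ be the group of isometric automorphisms of $\Omega$ that extend elements of $\Gamma_j$. We claim that for each $j$ one of the following holds.

\smallskip
(a) $\widetilde\Gamma_j=G_K$ for some local subfield $K$.

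(b) The untilts stable under $\widetilde\Gamma_j$ form a single Frobenius orbit, and one of them has a generator whose Witt coordinates lie in $E^{\perf}$.
\smallskip

For $j=0$, (a) holds with $K=E$. Whenever (a) holds we have $K\subset E^{\perf}$, because $\widetilde\Gamma_j$ contains $G_E$.

Suppose that (b) holds for $j$. The group $\widetilde\Gamma_{j+1}$ normalizes $\widetilde\Gamma_j$, so it permutes the untilts stable under $\widetilde\Gamma_j$. It preserves the number $v(a_0)$, which takes distinct values on a Frobenius orbit. So it fixes each of these untilts, and (b) holds for $j+1$.

Suppose that (a) holds for $j$. Then $\widetilde\Gamma_{j+1}$ preserves the fixed field $K^{\perf}$ of $\widetilde\Gamma_j$. By Theorem \ref{kedlaya}, it preserves $K$. Thus
$$H=\Gamma_{j+1}/\Gamma_j=\widetilde\Gamma_{j+1}/G_K$$
acts faithfully on $K$. The action is continuous, since $\Gamma$ acts continuously on $E^{\perf}$. Also, $\widetilde\Gamma_{j+1}$ consists of all the isometric automorphisms of $\Omega$ that extend elements of $H$.

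If $H$ is finite, then (a) holds for $j+1$ with the local subfield $K^H$. Otherwise $H\cong\Z_p$, and Theorem \ref{norms} identifies $\Omega$ with $C^\flat$ and $\widetilde\Gamma_{j+1}$ with $G_{K'}$. If $K'$ has characteristic $p$, then $C^\flat=C$ and $K'$ is a local subfield, so (a) holds again. If $K'$ has characteristic zero, then (b) holds by Lemma \ref{unique}. Here we use that a generator of the kernel of $\theta$ for the perfectoid field $\widehat L$ also generates the kernel for $C$. Its coordinates lie in $\widehat L^\flat=K^{\perf}\subset E^{\perf}$. This proves the claim.

Now take $j=l$. We first find $y\in E^{\perf}$ with $v(y)<0$ and $v(\gamma y-y)\geq0$ for all $\gamma\in\Gamma$. In case (a), with $K=k((x))$, take $y=1/x$.

In case (b), let $\xi=(a_0,a_1,\ldots)$ be the given generator, and take
$$y=a_1/a_0^p.$$
Then $v(y)<0$. For $\gamma\in\Gamma$, we have $\gamma\xi=w\xi$ for a unit $w=(w_0,w_1,\ldots)$ of $W(O_\Omega)$. The formula for the product of Witt vectors in characteristic $p$ gives
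$$\gamma a_0=w_0a_0,\qquad \gamma a_1=w_0^pa_1+a_0^pw_1.$$
Therefore $\gamma y-y=w_1/w_0^p$, which lies in $O_\Omega$.

Finally, changing $y$ by an element of nonnegative valuation preserves both properties. So we can assume that $y$ lies in the dense subfield $\bigcup_e k((t^{1/p^e}))$ of $E^{\perf}$. Then $y^{p^e}$ is the required element of $k((t))$, for $e$ large. \qed

\section{Moving Frobenius split divisors}

We can now prove the main theorem.

\begin{theorem}
\label{main}
Let $X$ be a normal projective variety over an algebraically closed field of characteristic $p>0$. Let $D$ be a nonzero effective Cartier divisor with connected support $S$ such that $O(D)|_S$ is torsion. Suppose that $D$ has split normal cone, as holds when $S$ is Frobenius split and $X$ is smooth along $S$. Let $T$ be the tame covering of $D$, and suppose that the maximal pro-$p$ quotient of $\pi_1(T)$ is virtually nilpotent.

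Then $D$ is semi-ample. More precisely, $D$ is a rational multiple of a fiber of a morphism from $X$ onto a smooth curve.
\end{theorem}

{\bf Proof. }Normalize $D$ as in Lemma \ref{normalize}, and let $\Gamma$ be the image of the homomorphism $\Pi\to\Aut E$ of Theorem \ref{holonomy}. The image of $\pi_1(T)$ has finite index in $\Gamma$. It is a pro-$p$ group, since it acts trivially on $(t)/(t^2)$. So $\Gamma$ is topologically finitely generated and virtually nilpotent.

Let $y$ be given by Theorem \ref{polar}, and write its pole order as $na$ with $a>0$ rational. Then $y$ defines an element of
$$(E_{-a}/E_0)^{\Pi}=H^0(X,I_{-a}/I_0)$$
whose image in $H^0(S,A_{-a})$ is not zero. By Lemma \ref{normalize}, $a$ is an integer and this image is a nonzero multiple of $\tau^{-a}$. So $I_{-a}/I_0$ is the line bundle $O(aD)|_{aD}$, and our section generates it. By Lemma \ref{mumford}, $aD$ is semi-ample.

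Let $f\colon X\to Z$ be the associated morphism with connected fibers, with $Z$ normal. A multiple of $D$ is the pullback of an effective ample divisor on $Z$. Since $O(D)|_S$ is torsion and $S$ is connected, $f(S)$ is a point. So $Z$ is a curve and $D$ is a rational multiple of a fiber. \qed

\medskip
The hypothesis on $\pi_1(T)$ is automatic when $h^1(T,O)\leq1$, because the maximal pro-$p$ quotient is then procyclic. For reduced divisors the theorem takes the following form.

\begin{corollary}
\label{reduced}
Let $S$ be a connected reduced Cartier divisor with torsion normal bundle in a normal projective variety of characteristic $p$. If $S$ is Frobenius split and $\pi_1(S)$ is virtually nilpotent, then $S$ is the support of a fiber of a morphism onto a curve. In particular, this holds in each of the following cases.

(1) $S$ is the quotient of an ordinary abelian variety by a free action of a finite group, of any order.

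(2) $S$ is smooth and Frobenius split, $K_S$ is numerically trivial, and $S$ lifts to a smooth projective variety in characteristic zero.
\end{corollary}

{\bf Proof. }The normal cone is split by Lemma \ref{split}, and $\pi_1(T)$ is an open subgroup of $\pi_1(S)$. So Theorem \ref{main} applies.

In case (1), write $S=Y/G$. The group $\pi_1(Y)$ is abelian, and $Y$ is Frobenius split \cite[Lemma 1.1]{MS}. The splitting is unique, because $\mathrm{Hom}(F_*O_Y,O_Y)=H^0(Y,(1-p)K_Y)$ has dimension 1. So it is $G$-invariant and descends to $S$.

In case (2), the geometric generic fiber of the lift also has numerically trivial canonical class. Its fundamental group is virtually abelian by the Beauville-Bogomolov theorem \cite{Beauville}, and it maps onto $\pi_1(S)$ by specialization \cite[X.2]{SGA1}. \qed

\medskip
Over $\Fb_p$, it is enough in both results to assume that the normal bundle is numerically trivial. Such a line bundle on a projective scheme over $\Fb_p$ is torsion \cite[Lemma 2.16]{Keel}.

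\medskip
{\bf Example. }For maximally degenerate Calabi-Yau divisors, the Frobenius splitting is automatic. Let $X$ be smooth, and let $S$ be a connected simple normal crossing divisor with $\omega_S\cong O_S$. Suppose that $d=\dim X$ components meet at some point.

A generator of $\omega_S^{1-p}$ gives a generator $\phi$ of $\mathcal Hom(F_*O_S,O_S)$ over $F_*O_S$. On the completed local ring $k[[x_1,\ldots,x_d]]/(x_1\cdots x_d)$, we have $\phi(a)=\phi_0(ua)$, where $\phi_0$ is the monomial splitting and $u$ is a unit. So the constant $\phi(1)$ is nonzero, and $S$ is Frobenius split. By Lemma \ref{split}, the normal cone of a divisor with support $S$ is then split, whatever its multiplicities.

\section{Abundance in numerical dimension one}

To prove that a nef divisor of numerical dimension one is semi-ample, it suffices to move one connected component of one effective representative.

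\begin{theorem}
\label{abundance}
Let $X$ be a normal projective variety of any dimension over an algebraically closed field $k$ of characteristic $p>0$. Let $\Delta$ be a $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier, nef of numerical dimension one, and $\Q$-linearly equivalent to an effective $\Q$-divisor $M$. Suppose that some connected component of $M$ is a multiple of a reduced Cartier divisor $S$ that is Frobenius split and has virtually nilpotent fundamental group. If $k\neq\Fb_p$, assume also that, near $S$, the variety $X$ is smooth and $\Delta=cS$ with $0\leq c\leq1$.

Then $K_X+\Delta$ is semi-ample.
\end{theorem}

For a smooth minimal model with $\Delta=0$, the extra assumption holds over every field $k$.

\medskip
{\bf Proof. }Let $H$ be ample. Since $M$ is nef and $M^2\cdot H^{d-2}=0$, we have $M\cdot M_i\cdot H^{d-2}=0$ for every irreducible component $M_i$ of $M$. So the nef divisor $M|_{M_i}$ is numerically trivial. Write $M=aS+M'$, where $a>0$ and $M'$ is disjoint from $S$. Then the normal bundle $N$ of $S$ is numerically trivial.

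If $k=\Fb_p$, it follows that $N$ is torsion. Otherwise, adjunction gives $K_S\sim_{\Q}(a+1-c)N$. A splitting of $S$ corresponds to a section of $\omega_S^{1-p}$ that is nonzero at every generic point. This line bundle is numerically trivial, so the section vanishes nowhere. Thus $K_S$ is torsion. Since $a+1-c>0$, so is $N$.

By Corollary \ref{reduced}, there is a morphism $f\colon X\to Z$ onto a curve, with connected fibers, such that one fiber is a multiple of $S$. The divisor $M'$ misses that fiber, and so it lies in finitely many fibers. Also $(M')^2\cdot H^{d-2}=0$. By Zariski's lemma on a general complete intersection surface, $M'$ is a nonnegative rational combination of fibers. Hence $M$ is the pullback of a $\Q$-divisor of positive degree on $Z$. \qed

\medskip
Over $\Fb_p$, the same proof works whenever a connected component of $M$, with any multiplicities, has split normal cone and satisfies the condition on $\pi_1(T)$ in Theorem \ref{main}.

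\section{A formal neighborhood with no fibration}

In characteristic zero, Miyaoka and Kawamata move the divisor by an argument within its neighborhood. We end with an example showing that no purely formal argument can do this in characteristic $p$, even under our hypotheses. It also shows that the element $y$ in Theorem \ref{polar} cannot always be taken to be invariant.

Let $S$ be an ordinary elliptic curve, with its tower of \'etale $\Z/p^i$-coverings $S_i\to S$. Let a generator of $\Z_p$ act on $k[[t]]$ by
$$1+t\mapsto(1+t)^{1+p}.$$
For each $j$, the action on $k[t]/(t^j)$ factors through some $\Z/p^i$. The quotients of $S_i\times\Spec k[t]/(t^j)$ by the diagonal actions form a smooth formal surface $\mathfrak X$ containing $S$. The normal bundle of $S$ is trivial. The canonical bundle of $\mathfrak X$ is also trivial, because the form $dt/(1+t)$ is invariant.

The sections of $O(jS)$ on $\mathfrak X$ are the invariant elements of $t^{-j}k[[t]]$. These are constant, since $k((t))$ is finite over any closed subfield strictly containing $k$, whereas $\Z_p$ acts faithfully. So no multiple of $S$ moves in $\mathfrak X$. By Lemma \ref{mumford}, $\mathfrak X$ is not the completion of a projective surface along $S$.

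\end{document}
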